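\documentclass[a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}

\begin{document}
\title{Branching Brownian Motion with Selection in a Random Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $N$-particle branching Brownian motion with selection ($N$-BBM) in a bounded random drift $b$ which is independent and identically distributed over unit cells. In a homogeneous medium, the speed of the $N$-BBM converges, as $N\to\infty$, to the speed of the system without selection. We determine exactly when this weak selection principle holds for a front invading the random medium. Let $U$ be the height of the first maximum of the solution of
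$$\tfrac12u''+bu'+u=0,\qquad u(0)=0,\quad u'(0)=1.$$
The system without selection has positive speed as soon as $U$ is finite with positive probability. If $\E U<\infty$, the principle holds. If $\E U=\infty$, no finite population has positive speed. In that case, for large $N$, the front is at $t^{\kappa_N+o(1)}$ at time $t$, where $\kappa_N$ increases to the tail exponent $\kappa\le1$ of $U$. For $\kappa<1$, the change from linear to sublinear motion takes place at time $N^{\kappa/(1-\kappa)+o(1)}$.
\end{abstract}

\section{Introduction and Main Results}

In the $N$-BBM, particles diffuse on the real line and branch, and only the $N$ rightmost ones are kept. Systems of this kind go back to Brunet and Derrida~\cite{BD97}, who asked how a finite population size affects a front of Fisher-KPP type. In a homogeneous medium the effect vanishes in the limit: The speed $v_N$ of the cloud converges to the speed of branching Brownian motion without selection, which is the minimal speed of the Fisher-KPP equation. This is known as the weak selection principle; see~\cite{BG10,Mai16,BT24}.

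The principle is what allows one to read the invasion speed of a large population off a model in which the population is infinite. Such models are widely used for heterogeneous habitats as well, for instance for organisms carried by an irregular current, and their speeds in random media have been studied since~\cite{GF79}. To our knowledge, it has remained open whether the speeds of finite populations converge to the infinite population speed when the drift is random.

We answer this question for i.i.d.\ drifts on the line. The answer is negative in general, even if the drift takes two values and points forward in most cells. We give a necessary and sufficient condition for the principle, and we describe the motion of the front when the condition is violated.

\subsection*{The Particle System}

Fix $B\ge1$. The environment is a jointly measurable random function $b:\R\to[-B,B]$ whose restrictions $b(k+\cdot\,)|_{[0,1)}$, $k\in\Z$, are i.i.d. No continuity is assumed, and deterministic $1$-periodic drifts are included. We write $\tau_kb=b(k+\cdot\,)$ for the shift by $k\in\Z$, and $\GG_I$ for the $\sigma$-field generated by the cells whose interior lies in the interval $I$.

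Let $N\in\Nb=\N\cup\{\infty\}$. Given $b$, particles move independently according to
\begin{equation}\label{eqn:SDE}
\D X_t=b(X_t)\,\D t+\D W_t,
\end{equation}
where $W$ is a standard Brownian motion, and each particle splits into two at rate one. Whenever this brings the population to $N+1$, a leftmost particle is removed. We call this process the $N$-BBM. For $N=\infty$ nothing is removed, and we speak of the free system. The front $M^N_t$ is the position of the rightmost particle at time $t$. It is continuous in $t$, and its passage times are
$$H^N_y=\inf\{t\ge0:M^N_t\ge y\}.$$
We denote by $P_x$ and $E_x$ the law and the expectation, for fixed $b$, of the system started from one particle at $x$. The symbols $\p$ and $\E$ refer to the joint law of the environment and of the system started from one particle at $0$.

\subsection*{Survival probabilities and trap heights}

The $N$-BBM killed at $z$ is obtained by also removing every particle that hits $z$. For $0\le x\le y$, let $\theta_N(x,y)$ be the probability, given $b$, that the $N$-BBM killed at $0$ and started from one particle at $x$ ever reaches $y$. Then $\theta_N(x)=\lim_{y\to\infty}\theta_N(x,y)$ is its survival probability; see Section~\ref{sec:prelim}. We measure the obstruction to the right of the origin by
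$$Y_N=\frac1{\theta_N(1)}\in[1,\infty],\qquad\text{and we set}\qquad\kappa_N=\sup\{s\ge0:\E Y_N^s<\infty\},$$
with the convention $\infty^0=1$. We will see that $\kappa_N>0$ if and only if the killed system survives with positive probability.

Our criterion involves a simpler quantity. Let $u$ be the solution of the linear problem
\begin{equation}\label{eqn:ODE}
\tfrac12u''+bu'+u=0,\qquad u(0)=0,\quad u'(0)=1.
\end{equation}
Throughout, solutions of such equations have an absolutely continuous derivative and satisfy the equation a.e. We define
$$\zeta=\inf\{x>0:u'(x)=0\},\qquad U=\sup_{0\le x<\zeta}u(x),\qquad\kappa=\sup\{s\ge0:\E U^s<\infty\}.$$
We think of $[0,\zeta]$ as a trap of height $U$. The condition
\begin{equation}\label{eqn:A}
\p(U<\infty)>0
\end{equation}
turns out to be equivalent to invasion by the free system. If it fails, then $\sup_tM^\infty_t<\infty$ a.s., as shown at the end of Section~\ref{sec:tails}.

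\subsection*{An example and motivating questions}

Let $a>\sqrt2$ and $q\in(0,1)$. On each cell, let $b$ equal $-a$ with probability $q$ and $a$ otherwise. If $L$ is the number of consecutive cells with drift $-a$ to the right of $0$, then
$$u(x)=\frac{\e^{\mu_+x}-\e^{\mu_-x}}{\mu_+-\mu_-},\quad x\in[0,L],\qquad\text{where }\mu_\pm=a\pm\sqrt{a^2-2}.$$
In the next cell, $w=u'/u$ satisfies $w'=-2-2aw-w^2\le-1-(w+1)^2$ as long as $w\ge0$. Hence $L<\zeta\le L+\pi/4$, and $U\e^{-\mu_+L}$ is bounded above and below by positive constants. Since $\p(L\ge l)=q^l$, we get
\begin{equation}\label{eqn:example}
\kappa=\frac{\log(1/q)}{a+\sqrt{a^2-2}}.
\end{equation}

Heuristically, the family of one particle crosses a trap of height $U$ with probability about $1/U$. The free system multiplies while it waits, and so it gets across in a time of order $\log U$. A population capped at $N$ has to wait for a time of order $U/N$. The highest trap in $[0,n]$ has height about $n^{1/\kappa}$, which suggests
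$$H^N_n\approx\text{const}\cdot n+\frac{n^{1/\kappa}}N.$$
This raises three questions. Does every fixed population size have its own growth exponent? Are these traps the only obstruction to the selection principle? And if the principle fails, for how long does a large population follow the free system?

\subsection*{Main Results}

The first theorem concerns a fixed population size.

\begin{thm}\label{thm:fixed}
Let $N\in\N$ with $\kappa_N>0$. Then there is a deterministic $v_N\in[0,\infty)$ such that, $\p$-a.s.,
$$\lim_{t\to\infty}\frac{M^N_t}t=v_N\qquad\text{and}\qquad\lim_{t\to\infty}\frac{\log M^N_t}{\log t}=\min\{\kappa_N,1\}.$$
Moreover, the conditions $v_N>0$, $\kappa_N>1$ and $\E Y_N<\infty$ are equivalent.
\end{thm}

For $N=1$ we have $Y_1=S(\infty)/S(1)$, where $S(x)=\int_0^x\exp(-2\int_0^yb)\,\D y$. The criterion then reads $\E\exp(-2\int_0^1b)<1$, which is the diffusion analogue of Solomon's criterion~\cite{Sol75}.

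The next theorem is our main result. It settles the weak selection principle for invading fronts, including the borderline case $\kappa=1$.

\begin{thm}\label{thm:selection}
Assume~\eqref{eqn:A}. Then $M^\infty_t/t$ converges $\p$-a.s.\ to a deterministic $v_*\in(0,\infty)$. We have $\kappa>0$ and $\kappa_N\nearrow\kappa$ as $N\to\infty$, and the following dichotomy holds.
\begin{enumerate}
\item[(i)] If $\E U<\infty$, then $\kappa>1$ and $v_N\nearrow v_*$ as $N\to\infty$.
\item[(ii)] If $\E U=\infty$, then $\kappa\le1$ and $v_N=0$ for all large $N$. Further, $\limsup_{t\to\infty}M^N_t/t\le0$ holds $\p$-a.s.\ for every $N\in\N$.
\end{enumerate}
\end{thm}

Case~(i) covers all periodic drifts satisfying~\eqref{eqn:A}. In the example, the principle holds if and only if $q<\exp(-a-\sqrt{a^2-2})$. For $a=2$ this threshold is about $0.033$. Thus, if one cell in twenty is adverse, \eqref{eqn:example} shows that every finite population eventually stays behind $t^{0.88}$, while the free system moves linearly. By Lemma~\ref{lem:comp} below, no other non-anticipating rule for keeping at most $N$ particles can avoid this slowdown.

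In case~(ii), the limits $N\to\infty$ and $t\to\infty$ do not commute. The last theorem locates the transition.

\begin{thm}\label{thm:cross}
Assume~\eqref{eqn:A} and $\E U=\infty$, and set $\alpha_c=\kappa/(1-\kappa)\in(0,\infty]$. Let $t_N\to\infty$ with $\log t_N/\log N\to\alpha\in[0,\infty]$. Then, in $\p$-probability as $N\to\infty$,
$$\frac{M^N_{t_N}}{t_N}\to v_*\quad\text{if }\alpha<\alpha_c,\qquad\qquad\frac{\log M^N_{t_N}}{\log(Nt_N)}\to\kappa\quad\text{if }\alpha\ge\alpha_c.$$
\end{thm}

For $\alpha>\alpha_c$, the second limit says that $M^N_{t_N}$ is smaller than $t_N$ by a power of $t_N$. We do not treat limit laws for the front, the rate of convergence in Theorem~\ref{thm:selection}(i), or the finer behaviour of those populations for which $\kappa_N=0$.

\subsection*{Related work}

In homogeneous media, the convergence of the speeds, with the correction of order $(\log N)^{-2}$ predicted in~\cite{BD97}, was proved for branching random walks with selection in~\cite{BG10} and for the noisy Fisher-KPP equation in~\cite{MMQ11}. The speed and the fluctuations of the $N$-BBM were analysed in~\cite{Mai16}, and its stationary profile was shown to select the minimal travelling wave in~\cite{BT24}. The dependence of the weak selection principle on the removal rule is discussed in~\cite{Mer26}. For stochastically monotone Feller motions, the limit $N\to\infty$ on bounded time intervals was obtained in~\cite{BF23}.

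For systems without selection in random media, we refer to~\cite{GF79,NX09} for Fisher-KPP fronts, to~\cite{CMP98,CP07,Dev07} for branching random walks with random transition probabilities, and to~\cite{CD20} for random branching rates. The positivity of $v_*$ is a continuous counterpart of results in~\cite{CP07,Dev07}. We prove it here because it comes out of our estimates at no extra cost.

The closest result on finite populations that we know is~\cite{MRT21}. It shows, for a locally regulated population, that the large population limit does not commute with the limit in which the growth rate varies on an ever larger scale. Both orders of limits give positive speeds there. In our setting the medium is fixed and has independent cells, and the speed drops to zero.

Sublinear motion caused by rare traps is classical for a single particle~\cite{Sol75,KKS75,KT97}, and it was found for the contact process in a random environment in~\cite{BDS91}. Our proofs use several known devices. The rank coupling in Lemma~\ref{lem:comp} is that of~\cite{BG10,Mai16,BF23}. The recursions in Lemmas~\ref{lem:back} and~\ref{lem:laplace} are inequality versions of the usual ones for random walks in random environment; see~\cite{Sol75,CGZ00}. The main difficulty is that a cloud of $N\ge2$ particles has no explicit potential from which an exponent could be computed. We obtain the exponent from a submultiplicative property of the tail of $Y_N$, and we match it from both sides by a renormalization argument and by counting families. Comparison with~\eqref{eqn:ODE} then identifies its limit.

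\subsection*{Outline}

Section~\ref{sec:prelim} contains the comparison principle and its consequences. Section~\ref{sec:tails} studies the tails of $Y_N$ and $U$. Upper bounds on passage times are derived in Section~\ref{sec:upper}, and lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:final} combines them to prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C\in(0,\infty)$ are deterministic and may change from line to line. Since $b$ is bounded and measurable, equation~\eqref{eqn:SDE} has a pathwise unique strong solution~\cite{Ver80}. In particular, two solutions driven by the same Brownian motion stay ordered.

Let $N\in\N$. We record a configuration of at most $N$ particles as a vector in $[-\infty,\infty)^N$, where $-\infty$ marks a vacant label. We write $x\preceq y$ if, for every $k$, the $k$-th largest entry of $x$ is at most the $k$-th largest entry of $y$. Suppose that each label carries a Brownian motion and a Poisson clock of rate one, all independent and relative to a common filtration. An \emph{$N$-system} is a population whose particles move by~\eqref{eqn:SDE} and branch according to the noise of their labels, and are removed at stopping times by any adapted rule that leaves at most $N$ of them. It is \emph{killed at $z$} if every particle is removed at the latest when it hits $z$.

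\begin{lem}\label{lem:comp}
Let $\Xi$ be an $N$-system and let $\Xi_0\preceq y$. Then there is an $N$-BBM $X$ started from $y$ with $\Xi_t\preceq X_t$ for all $t\ge0$. If $\Xi$ is killed at $z$, then $X$ may be taken to be the $N$-BBM killed at $z$.
\end{lem}
\begin{proof}
Label the particles of $X$ so that $\Xi_0\le X_0$ coordinatewise, and drive $X$ by the same noise as $\Xi$. Until a clock rings, this order is preserved by the motion and by removals from $\Xi$. It is also preserved by killing: When a coordinate of $X$ hits $z$, the same coordinate of $\Xi$ is vacant or is killed at that moment.

When clock $i$ rings, append a copy of the $i$-th entry to each vector. The two vectors of length $N+1$ are ordered. Now $X$ discards its smallest entry and $\Xi$ discards some entry, so the relation $\preceq$ persists. Relabel the particles of $X$ to restore the coordinatewise order, and continue. By the strong Markov property of the noise, relabelling at stopping times does not change the law of the unlabelled process.
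\end{proof}

The $N$-BBM is also a subpopulation of the free system, obtained by ignoring removed particles and their descendants. Under this embedding the two agree until the free population exceeds $N$. Hence $\theta_N(x,y)\to\theta_\infty(x,y)$ for finite $y$, and $H^N_y\to H^\infty_y$ in law, as $N\to\infty$. Lemma~\ref{lem:comp} and the embedding give three properties for all $N\in\Nb$, with or without killing.
\begin{itemize}
\item \emph{Monotonicity.} The front increases stochastically with $N$ and with the initial configuration, and it decreases when the killing level is raised.
\item \emph{Restart.} After a stopping time, the $N$-BBM dominates an $N$-BBM started from its rightmost particle alone.
\item \emph{Splitting.} If $JN_0\le N$, an $N$-BBM with at least $J$ particles in $[x,\infty)$ dominates the union of $J$ independent $N_0$-BBMs started from $x$.
\end{itemize}

We also need two bounds that are uniform in the environment. First, a solution of~\eqref{eqn:SDE} started at $x$ reaches $x+r$ within one unit of time, and before $x-1$, with probability at least $c(r)>0$. By Lemma~\ref{lem:comp}, the front does so too. We refer to this as \emph{ellipticity}. It implies that a killed system a.s.\ either dies out or reaches every level, so $\theta_N(x)$ is indeed the survival probability.

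Second, let $B'=B+2$ and $r>0$. The expected number of free particles at time $r$ whose ancestral path has left $[-B'r,B'r]$ is at most $\e^rP(\sup_{t\le r}|W_t|\ge2r)\le2\e^{-r}$. The size of the free population at time $r$ is geometric with parameter $\e^{-r}$. For finite $J\le N$, the embedding therefore yields
\begin{equation}\label{eqn:growth}
P_0\big(\text{the $N$-BBM stays in $[-B'r,B'r]$ up to time $r$ and then has at least $J$ particles}\big)\ge1-(J+2)\e^{-r}.
\end{equation}

Finally, we explain how passage times are compared with ergodic sums. Fix $m\in\N$ and $N'\le N$, suppose that the passage times of the $N'$-BBM are a.s.\ finite, and put
$$\Delta_j=H^N_{(j+1)m}-H^N_{jm},\qquad j\ge0.$$
Given $b$ and the past up to time $H^N_{jm}$, restart and monotonicity show that $\Delta_j$ is stochastically smaller than $H^{N'}_{(j+1)m}$ under $P_{jm}$. Generate the $\Delta_j$ successively from i.i.d.\ uniform variables $\xi_j$ by means of their conditional quantile functions. If $G(b,\cdot\,)$ is the quantile function of $H^{N'}_m$ under $P_0$, we obtain
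\begin{equation}\label{eqn:erg}
\Delta_j\le\hat\Delta_j:=G(\tau_{jm}b,\xi_j).
\end{equation}
The sequence $(\hat\Delta_j)$ is a factor of an i.i.d.\ sequence. It is thus stationary and ergodic, and its terms have the law of $H^{N'}_m$ under $\p$. Conditional lower bounds on $\Delta_j$ give ergodic minorants in the same way.

\section{Tails of the Trap Heights}\label{sec:tails}

The following lemma provides both the existence of tail exponents and a lower bound on the tail without subpolynomial loss. The latter decides the borderline cases of our theorems.

\begin{lem}\label{lem:fekete}
Let $C_0>1$. For $n\in\N$, let $Z(n)>0$ be $\GG_{[0,n]}$-measurable and nondecreasing in $n$, with limit $Z$. Assume
\begin{equation}\label{eqn:submult}
Z(1)\le C_0,\qquad Z(n+1)\le C_0Z(n),\qquad Z\le C_0\,Z(n)\,(Z\circ\tau_n),\qquad n\in\N.
\end{equation}
Then $\chi(Z)=\sup\{s\ge0:\E Z^s<\infty\}$ satisfies
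\begin{equation}\label{eqn:chi}
\chi(Z)=\lim_{y\to\infty}\frac{-\log\p(Z>y)}{\log y}=\sup_{y\ge1}\frac{-\log\p(Z>y)}{\log(C_0^2y)}.
\end{equation}
In particular, $\p(Z>y)\ge(C_0^2y)^{-\chi(Z)}$ for $y\ge1$. We have $\chi(Z)>0$ if and only if $\p(Z<\infty)>0$, and $\chi(Z)>1$ if and only if $\E Z<\infty$.
\end{lem}
\begin{proof}
Let $y,y'\ge1$ and $\sigma=\inf\{n:Z(n)>y\}$. If $\sigma<\infty$, then $Z(\sigma)\le C_0y$. Hence $Z>C_0^2yy'$ implies $\sigma<\infty$ and $Z\circ\tau_\sigma>y'$. As $\{\sigma=n\}$ is independent of $Z\circ\tau_n$, we get
$$\p(Z>C_0^2yy')\le\p(Z>y)\,\p(Z>y').$$
So the nondecreasing function $g(r)=-\log\p(Z>\e^r/C_0^2)$ is superadditive on $[2\log C_0,\infty)$. By Fekete's lemma, $g(r)/r$ converges to its supremum. This is the second equality in~\eqref{eqn:chi}. The other claims follow from $\E Z^s=\int_0^\infty sy^{s-1}\p(Z>y)\,\D y$.
\end{proof}

We apply this to two families. For $N\in\Nb$, set $Y_N(n)=1/\theta_N(1,n)$, which increases to $Y_N$. For $\eta\in[0,\frac12]$, let $u_\eta$ solve
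$$\tfrac12u_\eta''+bu_\eta'+(1-\eta)u_\eta=0,\qquad u_\eta(0)=0,\quad u_\eta'(0)=1.$$
Let $\zeta_\eta$ be the first positive zero of $u_\eta'$, and set $U_\eta(n)=u_\eta(n\wedge\zeta_\eta)$ and $U_\eta=\lim_nU_\eta(n)$. Thus $U_0=U$.

\begin{lem}\label{lem:verify}
There is a $C_0>1$, depending only on $B$, such that $(Y_N(n))_n$ and $(U_\eta(n))_n$ satisfy~\eqref{eqn:submult} and $U_\eta(1)\ge1/C_0$, for all $N\in\Nb$ and $\eta\in[0,\frac12]$. If $\zeta=\infty$, then $u'/u>1/(2B)$ on $(0,\infty)$, and so $U=\infty$.
\end{lem}
\begin{proof}
We have $Y_N(1)=1$, and ellipticity gives $\theta_N(1,n+1)\ge c(1)\theta_N(1,n)$. Restarting at $n+1$ and raising the killing level to $n$ gives $\theta_N(1)\ge\theta_N(1,n+1)\,(\theta_N(1)\circ\tau_n)$. This proves the claim for $Y_N$.

On $[0,\zeta_\eta]$ we have $u_\eta,u_\eta'\ge0$ and thus $u_\eta''\le2Bu_\eta'$. Hence $u_\eta$, $u_\eta'$ and $|u_\eta''|$ are bounded by a constant on $[0,1\wedge\zeta_\eta]$, which gives $c\le U_\eta(1)\le C$. On $(0,\zeta_\eta)$, the positive function $w=u_\eta'/u_\eta$ satisfies
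\begin{equation}\label{eqn:riccati}
w'=-2(1-\eta)-2bw-w^2.
\end{equation}
Wherever $w>2B$, this yields $(w-2B)'\le-(w-2B)^2$. Therefore $w(x)\le2B+1/x$, and $U_\eta(n+1)\le\e^{2B+1}U_\eta(n)$.

If $\zeta_\eta\le n+1$, the last inequality in~\eqref{eqn:submult} follows from these bounds. Otherwise, let $\tilde u$ solve the same equation as $u_\eta$, with $\tilde u(n)=0$ and $\tilde u'(n)=1$. The Wronskian $\tilde u'u_\eta-\tilde uu_\eta'$ is positive. So $\tilde u/u_\eta$ increases on $[n,\zeta_\eta)$, and $\tilde u'>0$ there. For $x\in[n+1,\zeta_\eta)$, we conclude
$$u_\eta(x)\le\frac{u_\eta(n+1)}{\tilde u(n+1)}\,\tilde u(x)\le\frac{U_\eta(n+1)}{U_\eta(1)\circ\tau_n}\,(U_\eta\circ\tau_n)\le C\,U_\eta(n)\,(U_\eta\circ\tau_n).$$
Finally, let $\eta=0$. If $w\le1/(2B)$ at some point, then~\eqref{eqn:riccati} gives $w'\le-1$ from there until $w$ vanishes, so $\zeta<\infty$.
\end{proof}

From now on $C_0$ is fixed, and we may assume $C_0\ge1/c(1)$. We next show that the linear equation~\eqref{eqn:ODE} gives the right exponent for the killed free system.

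\begin{prop}\label{prop:linear}
We have $\kappa_\infty=\kappa$.
\end{prop}
\begin{proof}
Fix $n\ge2$ and let $h=\theta_\infty(\,\cdot\,,n)$ and $g=1-h$. Let $T$ be the exit time of a solution $X$ of~\eqref{eqn:SDE} from $(0,n)$. Conditioning on the first branching gives
$$g(x)=E_x\Big[\e^{-T}\mathbf 1_{\{X_T=0\}}+\int_0^T\e^{-t}g(X_t)^2\,\D t\Big].$$
The right-hand side is the solution $f$ of $\frac12f''+bf'-f=-g^2$ with $f(0)=1$ and $f(n)=0$. With $\psi(x)=\exp(2\int_0^xb)$, we deduce
$$(\psi h')'=-2\psi h(1-h),\qquad h(0)=0,\quad h(n)=1.$$
Since $0<h<1$ on $(0,n)$ and $h'(n)\ge0$, we have $h'>0$ on $[0,n)$. The function $\omega_\eta=\psi(h'u_\eta-hu_\eta')$ satisfies
$$\omega_\eta(0)=0,\qquad\omega_\eta'=2\psi hu_\eta\,(h-\eta).$$

First take $\eta=0$. Then $\omega_0\ge0$ on $[0,\zeta\wedge n]$, so
\begin{equation}\label{eqn:ratio}
h/u\text{ is nondecreasing on }(0,\zeta\wedge n].
\end{equation}
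If $\zeta>1$, this gives $U_0(n)\le u(1)/h(1)\le C_0Y_\infty(n)$. If $\zeta\le1$, then $U_0(n)\le C_0\le C_0Y_\infty(n)$ directly.

Now take $\eta>0$. If $h(1)\ge\eta$, then $Y_\infty(n)\le1/\eta$. Otherwise, let $z\in(1,n)$ satisfy $h(z)=\eta$. On $(0,z\wedge\zeta_\eta]$ we have $\omega_\eta<0$, and thus $u_\eta'>u_\eta h'/h>0$. It follows that $\zeta_\eta>z$ and that $h/u_\eta$ decreases on $(0,z]$. Hence $h(1)\ge\eta\,u_\eta(1)/u_\eta(z)$. In both cases $Y_\infty(n)\le C_0U_\eta/\eta$. Letting $n\to\infty$, we have shown
$$U/C_0\le Y_\infty\le C_0U_\eta/\eta,\qquad\text{and so}\qquad\chi(U_\eta)\le\kappa_\infty\le\kappa.$$

It remains to let $\eta\searrow0$. If $U<\infty$, then $\zeta<\infty$ by Lemma~\ref{lem:verify}. Since $(\psi u')'=-2\psi u<0$ near $\zeta$, the derivative $u'$ is negative immediately after $\zeta$. As $(u_\eta,u_\eta')\to(u,u')$ locally uniformly, we get $\limsup_{\eta\searrow0}\zeta_\eta\le\zeta$ and $\limsup_{\eta\searrow0}U_\eta\le U$. Consequently, $\limsup_{\eta\searrow0}\p(U_\eta>2y)\le\p(U>y)$. The constant $C_0$ does not depend on $\eta$, so~\eqref{eqn:chi} yields
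$$\liminf_{\eta\searrow0}\chi(U_\eta)\ge\frac{-\log\p(U>y)}{\log(2C_0^2y)},\qquad y\ge1.$$
The right-hand side tends to $\kappa$ as $y\to\infty$.
\end{proof}

We can now justify the remark following~\eqref{eqn:A}. If $U=\infty$ a.s., then~\eqref{eqn:ratio} and Lemma~\ref{lem:verify} give $\theta_\infty(n,n+k)\le u(n)/u(n+k)\le\e^{-k/(2B)}$ a.s.\ for all $n,k\in\N$. Shifting by $-n$ and letting $n\to\infty$, we obtain $P_0(H^\infty_k<\infty)\le\e^{-k/(2B)}$.

\section{Renormalization and Upper Bounds on Passage Times}\label{sec:upper}

In this section we observe the front on the lattice $R\Z$, for a large integer $R$. For $N\in\Nb$ and $k\in\Z$, set
$$p_k=\theta_N(R,2R)\circ\tau_{(k-1)R},\qquad\rho_k=\frac{2(1-p_k)}{p_k},\qquad V_k=C_0\,(Y_N(R)\circ\tau_{kR}).$$
By monotonicity, the front of an $N$-BBM started from $kR$ reaches $(k+1)R$ before $(k-1)R$ with probability at least $p_k$. This remains true under killing at any level $z\le(k-1)R$, if we place the front at $z$ upon extinction. Moving to $kR+1$ and restarting there shows
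\begin{equation}\label{eqn:pV}
1/p_k\le V_k\le C_0^R.
\end{equation}
Note that $p_k$ is $\GG_{[(k-1)R,(k+1)R]}$-measurable, whereas $V_k$ is $\GG_{[kR,(k+1)R]}$-measurable. We call $(N,s)\in\N\times(0,\infty)$ \emph{admissible} if there are $R$ and $C$ with
\begin{equation}\label{eqn:adm}
\E\big[(V_0\rho_1\cdots\rho_k)^s\big]\le C2^{-k},\qquad k\ge0.
\end{equation}
The point of the next lemma is that passing to the coarse lattice loses nothing in the exponent.

\begin{lem}\label{lem:block}
Let $N\in\Nb$ and $0<s<\kappa_N$. If $N$ is finite, then $(N,s)$ is admissible. If $N=\infty$, then $(N_0,s)$ is admissible for some $N_0\in\N$.
\end{lem}
\begin{proof}
Start the $N$-BBM killed at $0$ from $R$. For it to die out, its front must descend from $k+1$ to $k$ for each $k=R-1,\dots,0$. Restarting at the first visit to $k+1$, we see that this descent never happens with conditional probability at least $\theta_N(1)\circ\tau_k$. Therefore
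$$1-\theta_N(R)\le\prod_{k=0}^{R-1}\big(1-\theta_N(1)\circ\tau_k\big).$$
As $\theta_N(1)>0$ a.s., the product a.s.\ tends to $0$ by the ergodic theorem. Thus $p_0\to1$ in probability as $R\to\infty$.

Choose $s'\in(s,\kappa_N)$, and put $r=s'/(s'-s)$ and $K=1+C_0^{s'}\E Y_N^{s'}$. Let $\delta\in(0,1)$ satisfy $2^sK\delta^{1/(2r)}\le\frac12$. For $R$ large, we have
\begin{equation}\label{eqn:finitebox}
\E V_0^{s'}<K\qquad\text{and}\qquad\E\big[(1-p_0)^{sr}\big]<\delta.
\end{equation}
If $N=\infty$, we fix such an $R$. By~\eqref{eqn:pV} and bounded convergence, \eqref{eqn:finitebox} then also holds for some finite population size $N_0$, and we continue with that size.

We have $\rho_j\le2V_j(1-p_j)$. The $V_j$ are i.i.d., and so are the $p_j$ with odd $j$. H\"older's inequality gives
\begin{align*}
\E\big[(V_0\rho_1\cdots\rho_k)^s\big]&\le2^{ks}\Big(\E\prod_{j=0}^kV_j^{s'}\Big)^{s/s'}\Big(\E\prod_{1\le j\le k,\ j\text{ odd}}(1-p_j)^{sr}\Big)^{1/r}\\
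&\le2^{ks}K^{k+1}\delta^{k/(2r)}\le K2^{-k}.\qedhere
\end{align*}
\end{proof}

A first consequence of admissibility is that the front does not retreat far.

\begin{lem}\label{lem:back}
If $(N,s)$ is admissible, then $\E Y_N^s<\infty$, and $\E[1-\theta_N(l)]\le C\e^{-cl}$ for all $l\in\N$.
\end{lem}
\begin{proof}
For $0\le k\le n$, let $h(k)=\theta_N(kR,nR)$. This function is nondecreasing, with $h(0)=0$ and $h(n)=1$. Restarting when the front first reaches $(k\pm1)R$ gives
$$h(k)\ge p_kh(k+1)+(1-p_k)h(k-1),\qquad0<k<n.$$
Hence $h(k+1)-h(k)\le\rho_k(h(k)-h(k-1))\le\rho_1\cdots\rho_k\,h(1)$. Summing and letting $n\to\infty$, we obtain, with $\Sigma_j=\sum_{k\ge j}\rho_1\cdots\rho_k$,
$$\frac1{\theta_N(R)}\le\Sigma_0\qquad\text{and}\qquad1-\theta_N(jR)\le\min\{\Sigma_j,1\}.$$
From~\eqref{eqn:adm} we get $\E\Sigma_j^s\le C2^{-j}$, by subadditivity of $x\mapsto x^s$ if $s\le1$ and by Minkowski's inequality otherwise. Both claims follow, since $Y_N\le C_0^R/\theta_N(R)$ and $\theta_N$ is nondecreasing.
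\end{proof}

By monotonicity, $\kappa_N$ is nondecreasing in $N\in\Nb$. Lemmas~\ref{lem:block} and~\ref{lem:back} and Proposition~\ref{prop:linear} thus give
\begin{equation}\label{eqn:kappalimit}
\kappa_N\nearrow\kappa_\infty=\kappa\qquad\text{as }N\to\infty.
\end{equation}
Now let $N'\in\Nb$ with $\kappa_{N'}>0$. The same two lemmas show that $\E[1-\theta_N(l)]\le C\e^{-cl}$, uniformly over $N_0\le N\le\infty$, for some finite $N_0\le N'$. For these $N$, all passage times are a.s.\ finite, because $P_0(H^N_n<\infty)\ge\theta_N(l)\circ\tau_{-l}$ for every $l$. Restarting at time $H^N_n$ with killing at $n-l$, we also get
\begin{equation}\label{eqn:back}
\p\big(M^N_t\le n-l\text{ for some }t\ge H^N_n\big)\le\E[1-\theta_N(l)]\le C\e^{-cl},\qquad n,l\in\N,\quad N_0\le N\le\infty.
\end{equation}

We turn to the passage times, beginning with their Laplace transforms.

\begin{lem}\label{lem:laplace}
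Let $(N,s)$ be admissible with $s\le1$, and set $f_n(\lambda)=1/E_0[\exp(-\lambda H^N_n)]$. Then there are $\lambda_0>0$ and $C$ with
$$\E\big[(f_n(\lambda)-1)^s\big]\le\exp(Cn\lambda^s)-1,\qquad n\in\N,\quad0<\lambda\le\lambda_0.$$
If $s=1$, then $\E H^N_1<\infty$.
\end{lem}
\begin{proof}
For $k\in\Z$, let $\varphi_k=E_{kR}[\exp(-\lambda H^N_{(k+1)R})]$, which is $\GG_{(-\infty,(k+1)R]}$-measurable. Define a nondecreasing sequence $(F_k)_{k\in\Z}$ by $F_0=1$ and $F_{k+1}=F_k/\varphi_k$, and let $D_k=F_{k+1}-F_k$. By restart, $f_n(\lambda)\le f_{nR}(\lambda)\le F_n$ for $n\in\N$.

Under $P_{kR}$, let $T$ be the exit time of the front from $((k-1)R,(k+1)R)$. Ellipticity gives $E_{kR}T\le C_R$ for a deterministic $C_R$. Put
$$a_\pm=E_{kR}\big[\e^{-\lambda T};\,M^N_T=(k\pm1)R\big].$$
Then $1-a_+-a_-\le C_R\lambda$ and $a_-\le1-p_k$. By~\eqref{eqn:pV}, we also have $a_+\ge p_k-C_R\lambda\ge p_k/2$ if $\lambda\le\lambda_0:=(2C_RC_0^R)^{-1}$. Restart gives $\varphi_k\ge a_++a_-\varphi_{k-1}\varphi_k$. Multiplying by $F_{k+1}$, we get $F_k\ge a_+F_{k+1}+a_-F_{k-1}$, that is,
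$$a_+D_k\le(1-a_+-a_-)F_k+a_-D_{k-1}.$$
Therefore $D_k\le2C_R\lambda V_kF_k+\rho_kD_{k-1}$. We iterate this inequality. Since $D_j\le1$ for $j<0$, and since $\rho_j\cdots\rho_k\to0$ a.s.\ as $j\to-\infty$ by~\eqref{eqn:adm}, we arrive at
$$D_k\le2C_R\lambda\sum_{j\le k}F_j\,V_j\rho_{j+1}\cdots\rho_k.$$
For $j\le0$ we have $F_j\le1$. For $j\ge1$, the variable $F_j$ is $\GG_{(-\infty,jR]}$-measurable and hence independent of $V_j\rho_{j+1}\cdots\rho_k$. Let $A_n=\E[(F_n-1)^s]$, so that $\E F_j^s\le1+A_k$ for $0\le j\le k$. Subadditivity of $x\mapsto x^s$ and~\eqref{eqn:adm} yield
$$A_n\le\sum_{k=0}^{n-1}\E D_k^s\le C\lambda^s\sum_{k=0}^{n-1}(1+A_k).$$
By induction, $1+A_n\le(1+C\lambda^s)^n$, which proves the first claim. The second follows from Fatou's lemma, as $(f_1(\lambda)-1)/\lambda\to E_0H^N_1$ for $\lambda\searrow0$.
\end{proof}

So far only a bounded number of particles has been used. A larger population can attempt a trap many times in parallel, and this produces the factor $N$ in the main estimate of this section.

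\begin{prop}\label{prop:tail}
Let $N'\in\Nb$ and $0<s<\min\{\kappa_{N'},1\}$. Then there are a finite $N_0\le N'$ and a constant $C$ such that, for all $N_0\le N\le\infty$, $t\ge1$ and $n\in\N$,
\begin{align}
\p(H^N_1>t)&\le C\big(t^{-2}+(Nt)^{-s}\big),\label{eqn:tail1}\\
\p(H^N_n>t)&\le Cn\big(t^{-1}+(Nt)^{-s}\big).\label{eqn:tailn}
\end{align}
Here $(Nt)^{-s}=0$ for $N=\infty$.
\end{prop}
\begin{proof}
Choose $\sigma$ with $s<\sigma<\min\{\kappa_{N'},1,2s\}$, and a finite $N_0\le N'$ such that $(N_0,\sigma)$ is admissible. Let $f_n$ be as in Lemma~\ref{lem:laplace} for the $N_0$-BBM, and set $\eps=\sigma/s-1\in(0,1)$. It suffices to prove~\eqref{eqn:tail1} for $t\ge t_0$, with $t_0$ independent of $N$.

Suppose first that $N\le t^\eps$. By monotonicity and Markov's inequality,
$$(1-\e^{-1})P_0(H^N_1>t)\le1-\frac1{f_1(1/t)}\le(f_1(1/t)-1)^\sigma.$$
Lemma~\ref{lem:laplace} gives $\p(H^N_1>t)\le Ct^{-\sigma}\le C(Nt)^{-s}$.

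Now suppose that $N>t^\eps$. We set
$$K=\frac2\sigma,\qquad J=\Big\lfloor\min\Big\{\frac N{N_0},t^K\Big\}\Big\rfloor,\qquad r=(K+2)\log t,\qquad l=\lceil B'r\rceil,\qquad\lambda=\frac{(\log t)^2}t.$$
By~\eqref{eqn:growth}, with probability at least $1-3t^{-2}$ there are at least $J$ particles in $[-l,\infty)$ at time $r\le t/2$. By splitting, the system then dominates $J$ independent $N_0$-BBMs started from $-l$. Let $f=f_{l+1}(\lambda)\circ\tau_{-l}$. Each of these copies reaches $1$ within time $t/2$ with probability at least $1/f-\e^{-\lambda t/2}$. Since $J\e^{-\lambda t/2}\le1$ for large $t$, we obtain
$$P_0(H^N_1>t)\le3t^{-2}+\e^{1-J/f}.$$
If $f\le2$, then $\e^{-J/f}\le\e^{-J/2}\le Ct^{-2}$, because $J\ge t^\eps/(2N_0)$. If $f>2$, then $\e^{-J/f}\le(f/J)^\sigma\le(2(f-1)/J)^\sigma$. As $l\lambda^\sigma\to0$, Lemma~\ref{lem:laplace} gives $\E[(f-1)^\sigma]\le Cl\lambda^\sigma$. Thus
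$$\p(H^N_1>t)\le Ct^{-2}+C(\log t)^3(Jt)^{-\sigma}\le Ct^{-2}+C(\log t)^3\big(t^{-2-\sigma}+(Nt)^{-\sigma}\big),$$
which implies~\eqref{eqn:tail1}.

Finally, \eqref{eqn:erg} with $m=1$ and~\eqref{eqn:tail1} give $\E[H^N_n\wedge t]\le n\,\E[H^N_1\wedge t]\le Cn(1+N^{-s}t^{1-s})$. Markov's inequality yields~\eqref{eqn:tailn}.
\end{proof}

\section{Lower Bounds on Passage Times}\label{sec:lower}

The bound on the population size enters through the next proposition. It says that $N$ particles can make only $O(N)$ attempts at a trap per unit of time. For $N\in\Nb$, we denote the height of the highest trap in $[0,n]$ by
$$Y_N^*(n)=\max_{0\le k<n}Y_N(n-k)\circ\tau_k.$$
This variable is $\GG_{[0,n]}$-measurable, and $Y^*_N(n)\ge Y^*_\infty(n)$.

\begin{prop}\label{prop:slow}
Let $C_1=4+3B$. For $N,n\in\N$, $t>0$, every environment and every initial configuration in $(-\infty,0]$,
$$P(H^N_n\le t)\le\frac{C_1Nt}{Y^*_N(n)}.$$
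\end{prop}
\begin{proof}
By the strong Markov property at time $H^N_k$, it suffices to prove the bound with $Y_N(n)$ in place of $Y^*_N(n)$. We colour the particles, all of which are white initially. A white particle that hits $1$ turns red and founds a new family. A red particle that hits $0$ turns white and leaves its family. Offspring inherit the colour and the family of their parent.

Let $K_t$ be the number of families founded up to time $t$. Let $G_t$ be the sum of $g(x)=(x^+)^3$ over the positions $x$ of the white particles, all of which lie below $1$. On $(-\infty,1]$ we have $0\le g\le1$ and $\frac12g''+bg'\le3+3B$. The process $G$ starts at $0$ and drops by $1$ at every founding. It grows by at most $1$ at a branching event, and these events occur at rate at most $N$. It does not grow when a particle is removed or turns white. It\^o's formula therefore gives
$$0\le EG_t\le(3+3B)Nt+Nt-EK_t.$$

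From its founding time on, each family is an $N$-system killed at $0$ and started from one particle at $1$. By Lemma~\ref{lem:comp}, its conditional probability of ever reaching $n$, given the past, is at most $\theta_N(1,n)$. On $\{H^N_n\le t\}$, some family founded by time $t$ reaches $n$. Hence $P(H^N_n\le t)\le\theta_N(1,n)\,EK_t\le C_1Nt/Y_N(n)$.
\end{proof}

To apply the proposition, we need to know that high traps occur in short intervals.

\begin{lem}\label{lem:deep}
Let $N\in\Nb$ with $0<\kappa_N<\infty$. Then there are $c,C>0$ with
$$\p(Y^*_N(n)\le y)\le\exp\Big(-\frac{cn}{y^{\kappa_N}\log y}\Big),\qquad y\ge2,\quad n\ge C\log y.$$
\end{lem}
\begin{proof}
Restart gives $\theta_N(1)\ge\theta_N(1,l)\theta_N(l)$, that is, $Y_N(l)\ge\theta_N(l)Y_N$. By Lemma~\ref{lem:fekete} and~\eqref{eqn:back},
$$\p(Y_N(l)>y)\ge\p(Y_N>2y)-\p\big(\theta_N(l)<\tfrac12\big)\ge(2C_0^2y)^{-\kappa_N}-C\e^{-cl}.$$
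For $l=\lceil C'\log y\rceil$ with $C'$ large, this is at least $c'y^{-\kappa_N}$. The variables $Y_N(l)\circ\tau_{jl}$, $0\le j<\lfloor n/l\rfloor$, are i.i.d.\ and bounded by $Y^*_N(n)$. The claim follows.
\end{proof}

\section{Law of Large Numbers and Proofs of Theorems~\ref{thm:fixed}--\ref{thm:cross}}\label{sec:final}

We first treat integrable passage times. For the free system, we use Liggett's subadditive ergodic theorem~\cite{Lig85} in the following form. Let $(T_{m,n})_{0\le m<n}$ be nonnegative, with $\E T_{0,1}<\infty$ and $T_{0,n}\le T_{0,m}+T_{m,n}$. Suppose that the law of $(T_{m,m+k})_{k\ge1}$ does not depend on $m$, and that $(T_{jm,(j+1)m})_{j\ge0}$ is stationary and ergodic for each $m\ge1$. Then $T_{0,n}/n\to\inf_m\E T_{0,m}/m$ a.s.

\begin{lem}\label{lem:LLN}
Let $N\in\Nb$ with $\E H^N_1<\infty$. Then $H^N_n/n$ converges $\p$-a.s.\ to $\gamma_N=\inf_m\E H^N_m/m$, and $\gamma_N\in(0,\infty)$.
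\end{lem}
\begin{proof}
Once convergence is known, $\gamma_N\ge1/B'$ follows from~\eqref{eqn:growth}.

Let $N=\infty$. Consider the first particle to reach $m$, and let $T_{m,n}$ be the further time that its descendants need to reach $n$. Then $T_{0,n}=H^\infty_n\le T_{0,m}+T_{m,n}$. The variables $T_{im,(i+1)m}$, $i<j$, are determined by the particle paths stopped at the level $jm$. By the branching property, the $T_{jm,(j+1)m}$ are therefore independent given $b$, and jointly distributed as the sequence $(\hat\Delta_j)$ in~\eqref{eqn:erg} with $N'=\infty$. The remaining assumption follows from the stationarity of the environment, so Liggett's theorem applies.

Now let $N<\infty$. From~\eqref{eqn:erg} with $N'=N$ and the ergodic theorem, we get $\limsup_nH^N_n/n\le\gamma_N$ a.s. The case $m=1$ also shows that $(H^N_n/n)_n$ is uniformly integrable. Since $\E H^N_n/n\ge\gamma_N$, it follows that $H^N_n/n\to\gamma_N$ in $L^1$.

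For the a.s.\ lower bound, let $\tilde H_m$ be the passage time to $m$ of the system started with $N$ particles at $0$. At time $H^N_{jm}$, all particles lie in $(-\infty,jm]$. By monotonicity, $\Delta_j$ is thus conditionally stochastically larger than $\tilde H_m$ in the environment $\tau_{jm}b$. The ergodic theorem gives
$$\liminf_{n\to\infty}H^N_n/n\ge\E\tilde H_m/m\quad\text{a.s.},\qquad m\in\N.$$
Let $T$ be the first time at which the system started from one particle has $N$ particles in $[0,\infty)$. Restarting at time $H^N_l$ with $l\ge B'r$ and using~\eqref{eqn:growth}, we get $\p(T<\infty)\ge1-(N+2)\e^{-r}$ for all $r$. So $T<\infty$ a.s. By monotonicity, $(H^N_m-T)^+$ is stochastically smaller than $\tilde H_m$. As $(H^N_m-T)^+/m\to\gamma_N$ in probability, Fatou's lemma gives $\liminf_m\E\tilde H_m/m\ge\gamma_N$.
\end{proof}

Statements on passage times carry over to the front as follows. If $N\in\Nb$ and $\kappa_N>0$, then~\eqref{eqn:back} and the Borel-Cantelli lemma show that, a.s.\ for all large $n$,
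\begin{equation}\label{eqn:invert}
n-\sqrt n\le M^N_t\le n+1,\qquad t\in[H^N_n,H^N_{n+1}].
\end{equation}
Hence $H^N_n/n\to\gamma\in(0,\infty]$ implies $M^N_t/t\to1/\gamma$. Likewise, $\log H^N_n/\log n\to1/\kappa_N$ implies $\log M^N_t/\log t\to\kappa_N$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemmas~\ref{lem:fekete} and~\ref{lem:verify}, $\kappa_N>1$ is equivalent to $\E Y_N<\infty$. In that case $(N,1)$ is admissible by Lemma~\ref{lem:block}, and $\E H^N_1<\infty$ by Lemma~\ref{lem:laplace}. Lemma~\ref{lem:LLN} and~\eqref{eqn:invert} give both limits, with $v_N=1/\gamma_N>0$.

Now let $0<\kappa_N\le1$. We first show $v_N=0$. By Proposition~\ref{prop:slow}, given $b$ and the past, $\Delta_j$ exceeds $(Y^*_N(m)\circ\tau_{jm})/(2C_1N)$ with probability at least $\frac12$. These thresholds are i.i.d., so the law of large numbers gives
$$\liminf_{n\to\infty}\frac{H^N_n}n\ge\frac{\E Y^*_N(m)}{4C_1Nm}\quad\text{a.s.},\qquad m\in\N.$$
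For large $m$, Lemma~\ref{lem:deep} and $\kappa_N\le1$ imply
$$\frac{\E Y^*_N(m)}m\ge\frac1m\int_m^{\e^{m/C}}\Big(1-\exp\Big(-\frac{cm}{y\log y}\Big)\Big)\D y\ge c'\int_m^{\e^{m/C}}\frac{\D y}{y\log y}=c'\log\frac m{C\log m}.$$
This tends to infinity with $m$. Thus $H^N_n/n\to\infty$ a.s., and $v_N=0$.

It remains to identify the exponent. Let $\eps>0$ be small and let $0<s<\kappa_N$. Proposition~\ref{prop:slow} and Lemma~\ref{lem:deep}, with $y=n^{1/\kappa_N-\eps}$, give
$$\p\big(H^N_n\le n^{1/\kappa_N-2\eps}\big)\le\exp\Big(-\frac{cn^{\eps\kappa_N}}{\log n}\Big)+C_1Nn^{-\eps}$$
for large $n$. In the other direction, \eqref{eqn:tailn} gives $\p(H^N_n>n^{(1+\eps)/s})\le Cn^{-\eps}$. Both bounds are summable along $n=2^j$. Since $H^N_n$ increases with $n$, and since $\eps$ and $s$ are arbitrary, we obtain $\log H^N_n/\log n\to1/\kappa_N$ a.s. By~\eqref{eqn:invert}, the proof is complete.
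\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
By Lemmas~\ref{lem:fekete} and~\ref{lem:verify}, condition~\eqref{eqn:A} gives $\kappa>0$, and $\E U<\infty$ is equivalent to $\kappa>1$. The convergence of the exponents is~\eqref{eqn:kappalimit}. Taking $N=N'=\infty$ in~\eqref{eqn:tail1}, we get $\E H^\infty_1<\infty$. Lemma~\ref{lem:LLN} and~\eqref{eqn:invert} then show that $M^\infty_t/t\to v_*:=1/\gamma_\infty\in(0,\infty)$ a.s.

If $\kappa>1$, then $\kappa_{N_0}>1$ for some $N_0\in\N$, and so $\E H^{N_0}_m<\infty$ for all $m$. The variables $H^N_m$ decrease stochastically in $N$ and converge in law to $H^\infty_m$. Hence $\E H^N_m\searrow\E H^\infty_m$. It follows that $\gamma_N$ is nonincreasing, with
$$\lim_{N\to\infty}\gamma_N=\inf_{N_0\le N<\infty}\,\inf_m\frac{\E H^N_m}m=\inf_m\frac{\E H^\infty_m}m=\gamma_\infty.$$
This proves~(i).

If $\kappa\le1$, then $0<\kappa_N\le1$ for all large $N$, and Theorem~\ref{thm:fixed} gives $v_N=0$ for these $N$. The assertion for the remaining $N$ follows by monotonicity.
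\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We write $t=t_N$. We use~\eqref{eqn:back} and Proposition~\ref{prop:tail} with $N'=\infty$, so that their constants are uniform over large $N$.

Let $\alpha\ge\alpha_c$. Then $\log(Nt)/\log t\to1+1/\alpha\le1/\kappa$. Take $0<s'<s<\kappa$ and $n=\lfloor(Nt)^{s'}\rfloor$. Then $n/t\to0$ and $n(Nt)^{-s}\to0$, so~\eqref{eqn:tailn} gives $\p(H^N_n>t)\to0$. By~\eqref{eqn:back}, $M^N_t\ge n/2$ with probability tending to one.

For the converse, take $\eps>0$, $n=\lceil(Nt)^{\kappa+2\eps}\rceil$ and $y=(Nt)^{1+\eps}$. Proposition~\ref{prop:slow} gives
$$\p(M^N_t\ge n)\le\p(Y^*_\infty(n)\le y)+C_1(Nt)^{-\eps}.$$
Since $ny^{-\kappa}\ge(Nt)^\eps$, this tends to zero by Lemma~\ref{lem:deep} for the free system. Thus $\log M^N_t/\log(Nt)\to\kappa$ in probability.

Now let $\alpha<\alpha_c$. The upper bound on $M^N_t/t$ follows from the embedding into the free system. For the lower bound, choose $s\in(0,\kappa)$ with $\alpha<s/(1-s)$, so that $N^{-s}t^{1-s}\to0$. Let $0<v<v_*$. Fix $m\in\N$ and $\delta>0$ with
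$$\frac vm\big(\E H^\infty_m+\delta\big)\le1-2\delta,$$
and set $J=\lceil vt/m\rceil$. For every $A\ge m$,
\begin{equation}\label{eqn:split}
H^N_{Jm}\wedge t\le\sum_{j<J}(\Delta_j\wedge A)+\sum_{j<J}\big((\Delta_j\wedge t)-A\big)^+.
\end{equation}
Given $A$, choose a finite $N''$ with $\E[H^{N''}_m\wedge A]\le\E H^\infty_m+\delta$. For $N\ge N''$, we apply~\eqref{eqn:erg} with $N''$ in place of $N'$. The law of the resulting majorant does not depend on $N$. By the ergodic theorem, the first sum in~\eqref{eqn:split} is at most $(1-\delta)t$ with probability tending to one.

By~\eqref{eqn:tail1}, we have $\p(\Delta_j>x)\le m\,\p(H^N_1>x/m)\le C(x^{-2}+(Nx)^{-s})$ for $x\ge m$, with $C$ independent of $A$ and $N$. Integrating over $x\in[A,t]$, we see that the second sum in~\eqref{eqn:split} has expectation at most $Ct(A^{-1}+N^{-s}t^{1-s})$. Markov's inequality yields
$$\limsup_{N\to\infty}\p(H^N_{Jm}\ge t)\le\frac C{A\delta}.$$
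As $A$ is arbitrary, the front reaches $Jm\ge vt$ before time $t$ with probability tending to one. By~\eqref{eqn:back}, we then have $M^N_t\ge vt-\sqrt t$ with probability tending to one. Since $v<v_*$ is arbitrary, $M^N_t/t\to v_*$ in probability.
\end{proof}

\end{document}
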